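# A short proof of the splitting theorem for non-negatively curved odd GKM manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Escher, Goertsches and Searle associated an abstract GKM₃ graph to every non-negatively curved odd GKM₃ manifold. They proved that if this graph is orientable, then the cohomology of the manifold splits off that of an odd-dimensional sphere. We give a short proof of both statements that uses no classification of manifolds and no disk bundle decomposition. Curvature enters only through Bochner's theorem and a variant of Frankel's parallel field argument. The splitting also holds under the weaker GKM₂ condition.

## 1. Statement and background

### Definitions

Cohomology has rational coefficients. Let $T$ be a torus with Lie algebra $\mathfrak t$, let $R=H^*(BT)$, and let $R^+\subset R$ be the ideal of positive degree elements. We write characters of $T$ additively, and also regard them as linear forms on $\mathfrak t$ and as elements of $R$ of degree two.

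A closed, connected, orientable $T$-manifold $M^{2n+1}$ is *odd GKM$_j$*, for $j\ge2$, if:

- $H_T^*(M)$ is a free $R$-module;
- $M^T$ is a finite union of circles;
- at each fixed circle, any $j$ or fewer of the $n$ isotropy weights are linearly independent.

All metrics are $T$-invariant. Components of fixed sets of subtori are then closed, $T$-invariant, totally geodesic and orientable.

Let $\alpha$ be a weight at a fixed circle $c$. The identity component of $\ker\alpha\subset T$ has a three-dimensional fixed component $N$ containing $c$. We call $N$ a *piece*. Thus each fixed circle lies on $n$ pieces.

An isometry of $N$ is determined by its differential at a fixed point, so the kernel of the action on $N$ is exactly $\ker\alpha$. Hence $N$ has the same weight $\pm\alpha_N$ at all its fixed circles. Write $T_N$ for the identity component of $\ker\alpha_N$. Distinct pieces $N,N'$ can meet only in fixed circles: either $T_N=T_{N'}$ and they are disjoint, or $T_N$ and $T_{N'}$ generate $T$.

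A piece is *floating* if it contains exactly one fixed circle, and an *edge* if it contains exactly two. Let $\Gamma$ be the graph with these edges and with the fixed circles as vertices. Put
$$
H_T^*(\Gamma)=\Big\{(P_c)\in\bigoplus_c R\ :\ P_c\equiv P_{c'} \bmod \alpha_N\text{ for each edge }N\text{ joining }c,c'\Big\}
$$
and $H^*(\Gamma)=H_T^*(\Gamma)/R^+H_T^*(\Gamma)$. In the terminology of [EGS], pieces are the squares of $\bar\Gamma_M$, floating pieces correspond to floating edges, and $\Gamma$ is the graph obtained from $\bar\Gamma_M$.

We call $\Gamma$ an *abstract GKM₃ graph* if it is regular, any three or fewer labels at a vertex are independent, and it has a *connection*. A connection assigns to each edge $N$, traversed from $c$ to $c'$, a bijection $\nabla_N$ from the edges at $c$ to the edges at $c'$. This bijection must fix $N$, be inverted when $N$ is reversed, and satisfy
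$$\alpha_{\nabla_NF}\in\pm\alpha_F+\mathbb Z\alpha_N .$$
A $d$-valent such graph is *orientable* if $H^{2d}(\Gamma)\ne0$.

**Theorem 1** (Escher–Goertsches–Searle). *Let $M^{2n+1}$ be an odd GKM₃ manifold of non-negative sectional curvature.*

*(a) Every piece is floating or an edge. Every fixed circle lies on the same number $k$ of floating pieces, and $\Gamma$ is an $(n-k)$-valent abstract GKM₃ graph.*

*(b) If $\Gamma$ is orientable, then*
$$
H_T^*(M)\cong H_T^*(\Gamma)\otimes H^*(S^{2k+1}),\qquad H^*(M)\cong H^*(\Gamma)\otimes H^*(S^{2k+1}) \tag{1}
$$
*as graded algebras over $R$ and over $\mathbb Q$, respectively.*

This comprises Main Theorem 1.1 of [EGS], its equivariant version (Theorem 5.4 there), and the assertions implicit in its statement (Proposition 4.1 and Lemma 5.2 there).

### Previous work

The only earlier proof that I know is the one in [EGS]. It ends with a short divisibility argument, which rests on three substantial inputs.

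1. The number of circles on a piece is bounded using Galaz-García's classification of non-negatively curved fixed point homogeneous 3-manifolds [GG].
2. The rest of (a) comes from a classification of the graphs of five-dimensional submanifolds. This uses Spindeler's double disk bundle theorem [Sp], the classification [GG], the Mostert–Neumann classification of cohomogeneity one 3-manifolds, and a case analysis with Gysin and Mayer–Vietoris sequences.
3. The ring $H_T^*(M)$ is computed by He's odd-dimensional GKM theorem [He], whose derivation starts from the Orlik–Raymond classification of circle actions on 3-manifolds.

Recently Goertsches, Konstantis and Zoller [GKZ] proved that an abstract GKM graph with free equivariant cohomology is orientable if and only if its cohomology satisfies Poincaré duality. This bears on the final algebraic step, but it does not supply these three inputs. We do not use it.

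### What is new

We remove all three inputs.

The first is replaced by a few lines using Bochner's theorem (Lemma 3). The second, which is the hardest part of the earlier proof, is replaced by a single intersection lemma, proved by varying one geodesic (Lemma 5). For the third, we need only the even part of $H_T^*(M)$ and *necessary* conditions on the odd part, and we derive these directly (Lemma 4).

The closing divisibility argument is that of [EGS]. We observe that it proves the regularity of $\Gamma$ by itself. The splitting therefore needs no five-dimensional geometry and no GKM₃ condition.

**Theorem 2.** *Let $M^{2n+1}$ be an odd GKM₂ manifold of non-negative sectional curvature. Let $k$ be the least number of floating pieces through a fixed circle. If $H^{2(n-k)}(\Gamma)\neq0$, then every fixed circle lies on exactly $k$ floating pieces, and (1) holds.*

Section 2 proves Theorem 2, which contains Theorem 1(b). Section 3 proves Theorem 1(a).

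### Standard tools

Besides Poincaré duality, Hodge theory, the variation formulas and basic properties of Killing fields, we use the following textbook results.

**(A) Betti number inequality** [AP, Theorem 3.10.4]. For a closed $T$-manifold $Y$, we have $\dim H^*(Y^T)\le\dim H^*(Y)$.

**(B) Chang–Skjelbred lemma** [CS], [AP]. If $H_T^*(M)$ is free, then restriction to $H_T^*(M^T)$ is injective. Its image is the intersection of the images of $H_T^*(M^S)$, over all subtori $S$ of codimension one. Freeness also gives $H^*(M)=H_T^*(M)/R^+H_T^*(M)$.

**(C) Localization formula** [AB], [BV]. For a closed oriented $T$-manifold $Y$ and $x\in H_T^*(Y)$, the sum $\sum_C\int_C x|_C/e_T(\nu_C)$ lies in $R$. Here $C$ runs over the components of $Y^T$, and $e_T(\nu_C)$ is the equivariant Euler class of the normal bundle.

**(D) Bochner's theorem** [Bo]. On a closed manifold of non-negative Ricci curvature, harmonic one-forms are parallel.

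**(E) Berger's comparison lemma** (Rauch II) [Be], [CE, Chapter 1]. Let $\sigma$ be a geodesic segment in a closed manifold of non-negative sectional curvature, and let $P$ be a parallel normal field along $\sigma$. For small $|s|$, the curve $t\mapsto\exp_{\sigma(t)}(sP(t))$ is no longer than $\sigma$.

## 2. The splitting

In this section $M$ is odd GKM₂ and has non-negative sectional curvature.

**Lemma 3.** *A piece $N$ contains at most two fixed circles.*

*Proof.* Since $N$ is totally geodesic, its harmonic one-forms are parallel by (D). They are $T$-invariant because $T$ is connected. Each is therefore determined by its value at a fixed point $p$, and this value lies in the line $(T_p^*N)^T$. So $b_1(N)\le1$. If $N$ contains $m$ fixed circles, then (A) and Poincaré duality give $2m\le 2+2b_1(N)\le4$. ∎

Orient each fixed circle $c$, so that $H_T^*(c)=R\oplus R\theta_c$ with $\theta_c\in H^1(c)$ of integral one. For $x\in H_T^{\rm odd}(M)$, write $x|_c=x_c\theta_c$.

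**Lemma 4** (compare [He]).

*(i) Restriction identifies $H_T^{\rm even}(M)$ with $H_T^*(\Gamma)$. Consequently $H^{\rm even}(M)=H^*(\Gamma)$, and $\Gamma$ is connected.*

*(ii) There are signs $\varepsilon_N$ such that every $x\in H_T^{\rm odd}(M)$ satisfies*
$$
\begin{aligned}
x_c&\equiv0 \bmod\alpha_N &&\text{for each floating piece $N$ through $c$},\\
x_c&\equiv\varepsilon_Nx_{c'} \bmod\alpha_N &&\text{for each edge $N$ joining $c,c'$}.
\end{aligned}
$$

*Proof.* (i) If $S$ is a subtorus of codimension one, each component of $M^S$ that meets $M^T$ is a fixed circle or a piece. So by (B), a tuple $(P_c)\in\bigoplus_cR$ extends to $M$ exactly when it extends over each piece. Over a floating piece through $c$, the constant class $P_c$ is an extension.

By Lemma 3, any other piece $N$ is an edge, joining $c$ and $c'$ say. The equivariant Thom class $\tau\in H_T^2(N)$ of $c$, suitably signed, restricts to $\alpha_N$ on $c$ and to $0$ on $c'$. If $P_c-P_{c'}=Q\alpha_N$, then $P_{c'}+Q\tau$ is an extension. Conversely, suppose an extension exists. Since $T_N$ acts trivially on the connected space $N$, the polynomials $P_c$ and $P_{c'}$ have the same image in $H^*(BT_N)=R/(\alpha_N)$.

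This proves the first claim. The second follows by reducing modulo $R^+$, and the third from $H_T^0(\Gamma)=H_T^0(M)=\mathbb Q$.

(ii) The normal bundle of a fixed circle in $N$ has equivariant Euler class $\pm\alpha_N$. Applying (C) to $N$ gives $\sum_{c\subset N}\pm x_c/\alpha_N\in R$, with signs independent of $x$. ∎

**Proof of Theorem 2.** By Lemma 4(i), $H^{2(n-k)}(M)\ne0$. Poincaré duality gives $H^{2k+1}(M)\ne0$, so by (B) there is a nonzero class $\omega\in H_T^{2k+1}(M)$.

Let $f_c$ be the product of the weights of the floating pieces through $c$. These weights are pairwise independent, so Lemma 4(ii) shows that $f_c$ divides $x_c$ for every odd class $x$. Since $\omega_c\in R^{2k}$ and $\deg f_c\ge2k$, we have
$$\omega_c=a_cf_c,\qquad a_c\in\mathbb Q,$$
and $a_c\ne0$ forces $\deg f_c=2k$.

Suppose $a_c\neq0$, and let $N$ be an edge joining $c$ to $c'$. The prime $\alpha_N$ is not proportional to any factor of $f_c$, so
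$$\omega_c\not\equiv0 \bmod\alpha_N. \tag{2}$$
Lemma 4(ii) then gives $a_{c'}\ne0$. As $\omega\neq0$ and $\Gamma$ is connected, all $a_c$ are nonzero. In particular, every fixed circle lies on exactly $k$ floating pieces.

Now let $x$ be any odd class. There are unique $P_c\in R$ with $x_c=P_c\omega_c$. For an edge $N$ joining $c,c'$, Lemma 4(ii) gives
$$P_c\omega_c\equiv\varepsilon_NP_{c'}\omega_{c'}\equiv P_{c'}\omega_c \bmod\alpha_N .$$
By (2) we may cancel $\omega_c$ in the domain $R/(\alpha_N)$. Thus $P=(P_c)$ lies in $H_T^*(\Gamma)$, and $x=P\omega$.

So $H_T^*(M)$ is a free $H_T^*(\Gamma)$-module with basis $1,\omega$. Also $\omega^2=0$, since $\omega$ has odd degree. This gives the first isomorphism in (1). Reducing modulo $R^+$ gives the second. ∎

## 3. The graph is a GKM₃ graph

Now let $M$ be odd GKM₃ with non-negative sectional curvature. We make no orientability assumption on $\Gamma$.

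Two pieces $N\ne F$ through a fixed circle span a *face* $X$. This is the component of $M^L$ containing them, where $L$ is the identity component of $T_N\cap T_F$. By the GKM₃ condition, $\dim X=5$. Hence exactly two weights vanish on $L$ at each fixed circle in $X$, and that circle lies on exactly two pieces contained in $X$. Their weight planes are orthogonal, so along the circle the normal plane in $X$ of either piece is tangent to the other.

In positive curvature, any two pieces of $X$ would meet by Frankel's theorem [Fr]. Adding a Killing field to his argument gives a substitute in non-negative curvature.

**Lemma 5.** *Let $X$ be a face, $F\subset X$ a piece, and $c\subset X$ a fixed circle. Then $F$ meets one of the two pieces $G,G'\subset X$ through $c$.*

*Proof.* Suppose not. Since $\alpha_G$ and $\alpha_{G'}$ are independent, we may assume that $\alpha_G$ is independent of $\alpha_F$. Choose $\xi\in\mathfrak t$ with $\alpha_F(\xi)=0\ne\alpha_G(\xi)$. Its Killing field $K$ on $X$ vanishes on $F$ and is tangent to $G$. The zeros of $K$ in $G$ are exactly the $T$-fixed points of $G$.

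Let $\ell>0$ be the distance in $X$ between $F$ and $G$. Let $Z\subset G$ be the compact set of points at distance $\ell$ from $F$, and choose $p\in Z$ closest to $c$ in the intrinsic metric of $G$. Let $\sigma:[0,\ell]\to X$ be a unit speed geodesic from $F$ to $p$. It is normal to both $F$ and $G$.

If $p\in c$, then $\sigma$ is tangent to $G'$ and so lies in $G'$. Then $G'$ meets $F$, contrary to assumption. So $p\notin c$. Let $\gamma$ be any unit speed shortest geodesic in $G$ from $p$ to $c$, and put $u=\dot\gamma(0)$.

Let $E$ be the intersection of $T_pG$ with the parallel translate of $T_{\sigma(0)}F$ along $\sigma$. These are three-dimensional subspaces of the four-dimensional space $\dot\sigma(\ell)^\perp$, so $\dim E\ge2$. We claim that
$$u\perp E\qquad\text{and}\qquad K(p)\perp E. \tag{3}$$

Let $P$ be a parallel field along $\sigma$ with $P(\ell)\in E$. The curves $\sigma_s(t)=\exp_{\sigma(t)}(sP(t))$ join $F$ to $G$, because both are totally geodesic. By (E) and the definition of $\ell$, they have length exactly $\ell$ for small $|s|$. Their endpoints $\exp_p(sP(\ell))$ thus lie in $Z$, and are no closer to $c$ than $p$ is. This holds for both signs of $s$, so the first variation formula gives $u\perp P(\ell)$.

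Next, let $\mathcal J=\mathrm{Rm}(\,\cdot\,,\dot\sigma)\dot\sigma$ be the Jacobi operator, which is symmetric and positive semidefinite. The second variation formula for $\sigma_s$ gives $\int_0^\ell\langle\mathcal JP,P\rangle\,dt=0$, so $\mathcal JP=0$. As $K$ is a Jacobi field along $\sigma$, the function $h=\langle K,P\rangle$ satisfies
$$h''=-\langle K,\mathcal JP\rangle=0.$$
Since $K$ vanishes on $F$ and $P(0)$ is tangent to $F$, we also have
$$h(0)=0,\qquad h'(0)=\langle\nabla_{\dot\sigma(0)}K,P(0)\rangle=-\langle\nabla_{P(0)}K,\dot\sigma(0)\rangle=0 .$$
Hence $h(\ell)=0$. This proves (3).

By (3), the orthogonal complement of $E$ in $T_pG$ is the line $\mathbb Ru$, and it contains $K(p)$. But $\langle K,\dot\gamma\rangle$ is constant along $\gamma$ and vanishes at $c$. Therefore $K(p)=0$, and $T$ fixes $p$.

For each $g\in T$, the curve $g\gamma$ is then another shortest geodesic in $G$ from $p$ to $c$. Applying (3) to it gives $g_*u=\pm u$. Since $T$ is connected, it fixes $u$, and hence all of $\gamma$. As $c$ is a component of $M^T$, we get $p\in c$, a contradiction. ∎

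**Proof of Theorem 1(a).** The first assertion is Lemma 3.

We construct the connection in the usual way [GZ]. Let $N$ be an edge from $c$ to $c'$. For a piece $F\ne N$ through $c$, let $X$ be the face spanned by $N$ and $F$, and let $F'\ne N$ be the other piece of $X$ through $c'$. The pieces $N$ and $F'$ span the same face. So $F\mapsto F'$, together with $N\mapsto N$, is a bijection from the pieces through $c$ to those through $c'$. Reversing $N$ gives the inverse bijection.

The group $\ker\alpha_N$ fixes the connected manifold $N$ pointwise, so its representations on the normal planes of $N$ in $X$ are all isomorphic. Hence $\alpha_{F'}$ agrees with $\alpha_F$ or with $-\alpha_F$ on $\ker\alpha_N$. That is,
$$\alpha_{F'}\in\pm\alpha_F+\mathbb Z\alpha_N.$$

Suppose $F$ is floating. Distinct pieces meet only in fixed circles, so the only pieces of $X$ that meet $F$ are $F$ and $N$. By Lemma 5, every fixed circle in $X$ lies on $F$ or $N$, and so equals $c$ or $c'$. The piece $F'$ is not $N$, and it is not $F$ because it contains $c'$. Hence it does not contain $c$, and so it is floating. By symmetry, $F$ is floating if and only if $F'$ is.

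Thus adjacent vertices lie on equally many floating pieces, and our bijections restrict to a connection on $\Gamma$. Since $\Gamma$ is connected, the number $k$ of floating pieces is the same at every vertex, and $\Gamma$ is $(n-k)$-valent. The independence of the labels is inherited from $M$. ∎

Together with Theorem 2, this completes the proof of Theorem 1.

**Remark.** Lemmas 3 and 5 also show that a face contains at most four fixed circles. Indeed, a piece $F$ of the face contains at most two, it meets at most two other pieces of the face, and each of these contributes at most one more. This recovers the bound on two-dimensional faces in [EGS, Theorem 4.3].
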